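\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf $SO(\cN)$ Structure of Supersymmetric $S$-matrices in $D=2+1$ at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hidden $SO(\cN)$ symmetry of the four-particle amplitudes of $\cN=2,4,8$ supersymmetric Yang-Mills theories in three dimensions is known to fail at higher multiplicity. The structure that replaces it is determined for any number $n$ of particles. The amplitude is shown to define a polynomial of degree $n-4$ on the sphere $S^{\cN-1}$, and for $\cN=4,8$ all helicity sectors are obtained from the middle one by explicit operators. A closed formula with manifest $Spin(8)$ covariance is derived for all tree amplitudes. For every even $n$, an explicit combination of color ordered Yang-Mills tree amplitudes is found to be exactly $Spin(8)$, and hence $SU(2|2)\otimes SU(2|2)$, invariant. Its $\cN=6$ truncation is the connected formula for the ABJM amplitude.
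\end{abstract}

\section{Introduction and Summary}

In this paper we determine what becomes of the hidden symmetries of three dimensional supersymmetric Yang-Mills (SYM) amplitudes when the number of particles is arbitrary. We then use the answer to map these amplitudes to those of supersymmetric Chern-Simons matter (SCS) theories. The on-shell gluon in three dimensions is a scalar, so the pure theories with $\cN=2,4,8$ have $\cN$ bosonic states. Agarwal and Young \cite{AY1} showed that the four-particle amplitudes are invariant under the $SO(\cN)$ rotating these states, although the Lagrangian has only $SO(\cN-1)$. In \cite{AY2} they completed this symmetry to $SU(1|1)$, $SU(2|2)$ and $SU(2|2)\otimes SU(2|2)$, and matched the one-particle states with those of the SCS theories of \cite{ABM}.

The symmetry was claimed in \cite{AY2} for the whole $S$-matrix, and in that form the claim is not correct. Lipstein and Mason \cite{LM} observed that one of the $SO(8)$ generators is the total four dimensional helicity (see also \cite{CG}), which does not annihilate amplitudes with $n>4$ legs. They noted that the unbroken $SO(7)$ must relate different helicity sectors, and conjectured that the sectors combine into one invariant. The connected formulas of Cachazo, He and Yuan \cite{CHY3} and of Adamo, Skinner and Williams \cite{ASW} give all tree amplitudes, but one sector at a time and with at most $SU(4)$ manifest. Off shell, formal $SO(8)$ covariance can be restored by regarding the coupling as a vector \cite{D2}. We borrow that idea here.

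On the SCS side, tree amplitudes of the ABJM model \cite{ABJM} also have a connected formula \cite{HL,CHY3}, with a different integrand. To our knowledge the amplitudes of the two classes of theories have been related only at four points \cite{AY1}, or indirectly through their common double copy \cite{HJ}.

The paper is organized as follows. Section \ref{s2} reviews the on-shell formalism and the rational maps of \cite{CHY3}. Rotating the gluon state to an arbitrary unit vector $v$ turns the amplitude into a function $\cA_n(v)$ on $S^{\cN-1}$.

In section \ref{s3} we show that this function contains only spherical harmonics of rank $n-4,n-6,\ldots$. The symmetry of \cite{AY1,AY2} is the case $n=4$. We also solve the relations between helicity sectors anticipated in \cite{LM}. These results use only Ward identities, so they hold to all orders with any regulator that respects supersymmetry and $R$-symmetry.

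Section \ref{s4} contains the central result, the $Spin(8)$ covariant formula (\ref{main}) for all tree amplitudes. Each solution of the scattering equations contributes one term, and $v$ enters only through one wavefunction at each zero of the corresponding map. The terms without zeros were evaluated in \cite{CHY3}, where the remaining solutions were also counted. The evaluation and summation of the remaining terms, which carry all of the symmetry breaking, is new. It shows that for $\cN=8$ every harmonic allowed by section \ref{s3} is present.

In the final section we construct, for every even $n$, a combination of SYM tree amplitudes with rational coefficients that does have the full symmetry of \cite{AY2}, and we show that it truncates to the ABJM formula. This extends the map of \cite{AY2} from one-particle states to amplitudes. Our tree-level results take as input the Roiban-Spradlin-Volovich-Witten (RSVW) formula \cite{RSVW,Sk} and the standard properties of the scattering equations quoted below. The last identification also uses the ABJM formula of \cite{HL,CHY3}, which we do not rederive. Momenta are generic throughout, so the reduction to two dimensions is not considered.

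\section{On-shell formulations of $D=2+1$ SYM and SCS theories}\label{s2}

We use the superspace of \cite{LM}. All momenta are incoming, $p_a^{\alpha\beta}=\lambda_a^\alpha\lambda_a^\beta$, and $\br{ab}=\lambda_a^1\lambda_b^2-\lambda_a^2\lambda_b^1$. The $\cN=8$ amplitude $\cA_n$, stripped of the coupling and the momentum delta function, is a polynomial in Grassmann variables $\eta_a^A$, $A=1,\ldots,4$. It is annihilated by
\begin{equation}
Q^{\alpha A}=\sum_a\lambda_a^\alpha\eta_a^A,\qquad \bar Q^\alpha_A=\sum_a\lambda^\alpha_a\partial_{aA}.
\end{equation}
The supercharges are rotated by a $Spin(8)$ whose complexified algebra is spanned by
\begin{equation}\label{gen}
R^{AB}=\sum_a\eta_a^A\eta_a^B,\quad R_{AB}=\sum_a\partial_{aA}\partial_{aB},\quad
R^A{}_B=\sum_a\Big(\eta_a^A\partial_{aB}-\tfrac12\delta^A_B\Big).
\end{equation}
The bosons are the even functions $v(\eta)$ of a single $\eta$, and form the vector representation. With $\delta^4(\eta)=\eta^1\eta^2\eta^3\eta^4$, we choose the phase of $\eta$ so that the gluon, and the scalar coming from the fourth component of the gauge field, are the unit vectors
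\begin{equation}
e_1=1+\delta^4(\eta),\qquad e_2=i\,(1-\delta^4(\eta)).
\end{equation}
The helicity $h=\sum_a(1-\frac12\eta_a^A\partial_{aA})$ rotates these two states, with $e^{i\varphi h}e_1=\cos\varphi\,e_1+\sin\varphi\,e_2$. The N$^{k-2}$MHV sector has degree $4k$ in $\eta$, and so $h=n-2k$.

The $\cN=4$ multiplet consists of the states invariant under the $SU(2)$ acting on $\eta^3,\eta^4$. The $\cN=2$ multiplet consists of those invariant under the $SU(3)$ acting on $\eta^2,\eta^3,\eta^4$. Their supercharges have $A\le\cN/2$. Let $G$ be the part of $Spin(8)$ commuting with the truncation, viewed as acting on the multiplet, and let $H\subset G$ be the stabilizer of $e_1$. These groups are (cf.\ \cite{ABD})
\begin{equation}
\begin{array}{c|ccc}
\cN&2&4&8\\\hline
G&U(1)^2&SU(2)^3&Spin(8)\\
H&U(1)&SU(2)^2&Spin(7)
\end{array}
\end{equation}
The group $G$ acts on the bosons as $SO(\cN)$ and contains the internal symmetries of \cite{AY2}. The group $H$ is the $R$-symmetry of the Lagrangian. Since $\cA_n$ is $H$ invariant, the rule
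\begin{equation}\label{Av}
\cA_n(v)=g\cdot\cA_n,\qquad v=g\,e_1,\qquad g\in G,
\end{equation}
defines a function on $G/H=S^{\cN-1}$, with $\cA_n(gv)=g\cdot\cA_n(v)$. The physical amplitude is $\cA_n(e_1)$. Invariance under $G$ would mean that this function is constant.

\subsection{Rational maps}

Let $\sigma_{ab}=\sigma_a-\sigma_b$ and $P(z)=\prod_a(z-\sigma_a)$. The scattering equations say that the polynomial $P(z)\sum_ap_a/(z-\sigma_a)$, of degree $n-2$, is null for all $z$. In three dimensions it is then of the form $f(z)\rho^\alpha(z)\rho^\beta(z)$, where $\rho^1$ and $\rho^2$ have no common zero \cite{CHY3}. Thus
\begin{equation}\label{se}
\lambda_a=u_a\,\rho(\sigma_a),\qquad u_a^2=\frac{f(\sigma_a)}{P'(\sigma_a)},\qquad
\rho(z)=\sum_{j=0}^d\rho_jz^j,\qquad f(z)=\prod_{s=1}^r(z-z_s),
\end{equation}
with $d\ge1$ and $n=2d+2+r$. We fix $\sigma_1,\sigma_2,\sigma_3$ at generic values, and count solutions modulo $\rho\to-\rho$ and relabelings of the $z_s$. The numbers of solutions are $1,\ 1,\ 1+2,\ 1+8,\ 1+22+16$ for $n=4,\ldots,8$, listed by increasing $d$ \cite{CHY3}.

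For each $d$ there are $(n-3)+r+2(d+1)=2n-3$ parameters, which is the dimension of the space of momenta. Generic momenta therefore avoid the critical values of the map from parameters to momenta, and the image of the locus where two $z_s$ coincide. In particular the Jacobian
\begin{equation}\label{J}
J=\frac{\sigma_{12}\sigma_{23}\sigma_{31}\,d\sigma_4\cdots d\sigma_n\wedge dz_1\cdots dz_r\wedge\prod_jd^2\rho_j}{\Omega_3},
\qquad \Omega_3=\delta^3\Big(\sum_ap_a\Big)\prod_ad^2\lambda_a,
\end{equation}
a ratio of holomorphic $(2n-3)$-forms, is finite and nonzero on every solution. We normalize the resultant of $\rho^1,\rho^2$ as the determinant of the Bezoutian,
\begin{equation}\label{bez}
b(x,y)=\frac{\br{\rho(x)\rho(y)}}{x-y}=\sum_{i,j=0}^{d-1}b_{ij}x^iy^j,\qquad R(\rho)=\det b_{ij}.
\end{equation}
We write $V(x)=\prod_{i<j}(x_j-x_i)$, and $\PT(\alpha)=1/(\sigma_{\alpha_1\alpha_2}\cdots\sigma_{\alpha_n\alpha_1})$ for an ordering $\alpha$.

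Two known facts will be needed. First, the punctures of a solution cannot collide as long as all invariants $s_I=(\sum_{a\in I}p_a)^2$ with $2\le|I|\le n-2$ stay nonzero \cite{DG}. Second, for unconstrained generic $s_I$, two solutions $\sigma,\sigma'$ obey the orthogonality relation \cite{KLT}
\begin{equation}
\sum_{\beta,\gamma}\PT_\sigma(\beta)\,S[\beta|\gamma]\,\PT_{\sigma'}(\gamma)=\delta_{\sigma\sigma'}\,{\det}'\Phi(\sigma).
\end{equation}
Here $S$ is the polynomial Kawai-Lewellen-Tye kernel, $\beta$ and $\gamma$ run over its two bases of $(n-3)!$ orderings, and $\det'\Phi$ is the Jacobian of the scattering equations. Let $F(\sigma)$ be any rational function with the M\"obius weight of $\PT$, regular for distinct punctures. Orthogonality gives, on every solution,
\begin{equation}\label{bcj}
F=\sum_\gamma M_\gamma\,\PT(\gamma),\qquad M_\gamma=\sum_\beta S[\beta|\gamma]\oint d\mu\;F\,\PT(\beta),
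\end{equation}
where $\oint d\mu$ is the usual contour integral around all solutions, with residues $1/\det'\Phi$ at simple ones.

Equation (\ref{bcj}) remains true in three dimensions, where solutions can be degenerate. By the first fact the solutions form a compact, hence finite, set whenever all $s_I\neq0$, and the contour can be held fixed under small changes of the $s_I$. So $M_\gamma$ is a rational function of the $s_I$ with poles only at $s_I=0$. Every isolated solution is a limit of simple ones, and (\ref{bcj}) follows by continuity. Choosing $F$ to vanish on all solutions but one also shows that the vectors $(\PT_\sigma(\gamma))_\gamma$ of distinct solutions are linearly independent.

\subsection{Supersymmetric Chern-Simons-Matter theories}

ABJM amplitudes have $n=2k$ legs and depend on $\eta_a^1,\eta_a^2,\eta_a^3$ \cite{BLM}. We place the fermionic superfield on the set $E$ of odd legs, and the bosonic one on the set $O$ of even legs. Only solutions with $r=0$ enter the connected formula of \cite{HL}. In the form given in eq.~(3.6) of \cite{CHY3}, it reads
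\begin{equation}\label{abjm}
\cA_n^{\rm ABJM}\propto\sum_{r=0}J\,\PT(1\cdots n)\,\frac1{\Delta_E}\prod_{j=0}^{k-1}\delta^3(N_j\cdot\eta),\qquad (N_j)_a=u_a\sigma_a^j,
\end{equation}
where $\Delta_E=\det[(N_j)_a]_{a\in E}$. In terms of $W=\prod_{a\in E,\,b\in O}\sigma_{ab}$ one has $\Delta_E^2=\pm1/W$, with a sign depending only on $n$.

\section{$SO(\cN)$ structure for $n$-particle amplitudes}\label{s3}

In this section we show that, for $\cN=2,4,8$ and all $n\ge4$, $\cA_n(v)$ is the restriction to the sphere of a homogeneous polynomial of degree $n-4$. Equivalently,
\begin{equation}\label{cas}
\prod_{\substack{0\le\ell\le n-4\\ \ell\equiv n\ (\mathrm{mod}\ 2)}}\big[\cC-\ell(\ell+\cN-2)\big]\,\cA_n=0,
\end{equation}
where $\cC$ is the quadratic Casimir of $SO(\cN)$. We assume only that $\cA_n$ is annihilated by the supercharges and is $H$ invariant. The appearance of rank $n-4$ is familiar for local supervertices proportional to $\delta^8(Q)$ \cite{LSWY}. Here it bounds complete amplitudes.

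The kernel of $G\to SO(\cN)$ is a normal subgroup contained in $H$, so it fixes every $\cA_n(v)$. Hence $SO(\cN)$ acts on their span, and $\cC$ acts as minus the Laplacian on the sphere. Consider the generator
\begin{equation}
\mathcal E=\sum_a\sum_{A\le\cN/2}\Big(\eta_a^A\partial_{aA}-\tfrac12\Big)
\end{equation}
of $G$. The $Q^{\alpha A}$ multiply by $\cN$ independent Grassmann variables, so $\cA_n$ is divisible by their product. Its degree in the $\eta^{A\le\cN/2}$ is therefore at least $\cN$. In the same way the $\bar Q$'s bound this degree from above by $n\cN/2-\cN$. Only eigenvalues $|\mathcal E|\le(n-4)\cN/4$ can thus occur.

On one particle, $\mathcal E$ has the eigenvalues $-\cN/4$ and $+\cN/4$ on $1$ and $\delta^4(\eta)$. By (\ref{Av}),
\begin{equation}
\cA_n(\cos\varphi\,e_1+\sin\varphi\,e_2)=e^{-4i\varphi\mathcal E/\cN}\cA_n ,
\end{equation}
which is a trigonometric polynomial of degree at most $n-4$. Since $G$ is transitive on great circles, the same holds on every great circle. The functions with this property form a closed $SO(\cN)$ invariant space, which is a sum of spaces of spherical harmonics. The harmonics of rank $\ell$ include $(v_1+iv_2)^\ell$, so only $\ell\le n-4$ is allowed. Finally, $G$ contains the element acting as $-1$ on all one-particle states, which gives $\cA_n(-v)=(-1)^n\cA_n(v)$. This proves (\ref{cas}).

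For $\cN=4,8$ we can now solve the relations between the sectors $\cA^{(q)}$ of helicity $q$. Define the rotations by $J_{IJ}e_K=\delta_{IK}e_J-\delta_{JK}e_I$, so that $J_{12}=ih$ and $\cC=-\sum_{I<J}J_{IJ}^2$. For $j\ge3$ the operators
\begin{equation}
L_j=J_{1j}-iJ_{2j},\qquad \bar L_j=J_{1j}+iJ_{2j}
\end{equation}
raise and lower $h$ by one unit. The Ward identity $J_{2j}\cA_n=0$ reads $L_j\cA^{(q)}=\bar L_j\cA^{(q+2)}$. Each sector is an $SO(\cN-2)$ singlet, and on such singlets the relation $[J_{1j},J_{2j}]=ih$ gives
\begin{equation}
-\sum_jL_j\bar L_j=\cC-h^2+(\cN-2)h .
\end{equation}
Applying $-L_j$ to the Ward identity and summing over $j$, we find
\begin{equation}\label{desc}
\cA^{(q+2)}=-\big[\cC-(q+2)(q+4-\cN)\big]^{-1}\sum_jL_jL_j\,\cA^{(q)},\qquad q\ge-1 .
\end{equation}
The inverse exists because the bracket equals $(\ell+q+2)(\ell-q+\cN-4)$ on rank $\ell$, and only $\ell\ge q+2$ occurs in $\cA^{(q+2)}$. By (\ref{cas}) it is a polynomial in $\cC$. Exchanging $L_j$ and $\bar L_j$ gives the relation for negative helicities. The entire amplitude is thus determined by $\cA^{(0)}$ for even $n$, and by either of $\cA^{(\pm1)}$ for odd $n$.

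For $\cN=8$ the $L_j$ span the same space as the $R_{AB}$, and $SU(4)$ invariance gives
\begin{equation}
-\sum_jL_jL_j=4\cD,\qquad \cD=R_{12}R_{34}-R_{13}R_{24}+R_{14}R_{23}.
\end{equation}
The factor is fixed by noting that both sides send the one-particle state $\delta^4(\eta)$ to $12$. The last step of (\ref{desc}) is then the all-order identity
\begin{equation}\label{nmhv}
\cD\,\cA_n^{\rm NMHV}=3(n-4)\,\cA_n^{\rm MHV}.
\end{equation}

\section{$Spin(8)$ covariant tree amplitudes}\label{s4}

We now obtain the function $\cA_n(v)$ at tree level. To each solution of (\ref{se}) we attach the vectors in $\mathbb C^n$
\begin{equation}
(N_j)_a=u_a\sigma_a^j,\qquad (\varepsilon_s)_a=\sqrt{-\frac{P(z_s)}{f'(z_s)}}\;\frac{u_a}{\sigma_a-z_s},
\end{equation}
with $j=0,\ldots,d$ and $s=1,\ldots,r$. We will show that the color ordered $\cN=8$ amplitudes are
\begin{equation}\label{main}
\boxed{\;\cA_n(\alpha;v)=c_n\sum_{\rm solutions}w\;\PT(\alpha)\prod_{j=0}^d\delta^4(N_j\cdot\eta)\prod_{s=1}^rv(\varepsilon_s\cdot\eta)\;}
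\end{equation}
where the sum runs over all $d$, and
\begin{equation}\label{w}
w=\frac{V(\sigma)\,V(z)\,J}{R(\rho)\prod_af(\sigma_a)} .
\end{equation}
The constant $c_n$ is fixed by the Parke-Taylor amplitude. The signs of the square roots do not matter, because $v(\eta)$ is even. The $\cN=2,4$ tree amplitudes follow by restricting $v$ and the external states to the smaller multiplets.

We first show that each term is covariant. The residue theorem gives $\sum_aF(\sigma_a)/P'(\sigma_a)=0$ for every polynomial $F$ of degree at most $n-2$. Applied to $fz^{i+j}$, $fz^j/(z-z_s)$ and $f/[(z-z_s)(z-z_t)]$, it gives
\begin{equation}\label{gram}
N_i\cdot N_j=0,\qquad N_j\cdot\varepsilon_s=0,\qquad \varepsilon_s\cdot\varepsilon_t=\delta_{st}.
\end{equation}
For $s=t$ the last function has a pole, whose residue gives the stated normalization. Put $\theta_s=\varepsilon_s\cdot\eta$, and consider the injective linear map
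\begin{equation}
\Psi:\ v_1\otimes\cdots\otimes v_r\ \mapsto\ \prod_j\delta^4(N_j\cdot\eta)\prod_sv_s(\theta_s).
\end{equation}
Its image is annihilated by the supercharges, since $\lambda^1$ and $\lambda^2$ lie in the span of the $N_j$. The generators (\ref{gen}) act on it as follows.
\begin{itemize}
\item Complete $N_j,\varepsilon_s$ to a basis by null vectors dual to the $N_j$ and orthogonal to the $\varepsilon_s$. Then $R^{AB}$ equals $\sum_s\theta_s^A\theta_s^B$ plus terms containing a factor $N_j\cdot\eta$, which vanish against the delta functions.
\item By the chain rule and (\ref{gram}), $R_{AB}$ acts as $\sum_s\partial_{\theta_s^A}\partial_{\theta_s^B}$.
\item In $R^A{}_B$ the delta functions contribute $(d+1)\delta^A_B$. Since $n/2=d+1+r/2$, what remains is $\sum_s(\theta_s^A\partial_{\theta_s^B}-\frac12\delta^A_B)$.
\end{itemize}
So $\Psi$ commutes with $Spin(8)$. Each zero of $f$ transforms as an extra particle in the state $v$. It is therefore enough to prove (\ref{main}) at $v=e_1$.

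Tree amplitudes in three dimensions are the four dimensional ones evaluated at $\tilde\lambda_a=\lambda_a$. In appendix \ref{app} we evaluate the RSVW formula there. Over each solution of (\ref{se}) lies one RSVW solution of the N$^{k-2}$MHV sector for each subset $S\subset\{1,\ldots,r\}$ with $|S|=k-1-d$. The result is $\cA_{n,k}=c_{n,k}\cA'_{n,k}$, where $c_{n,k}$ is a number and
\begin{equation}\label{sector}
\cA'_{n,k}=\sum_{\rm solutions}w\;\PT(\alpha)\prod_j\delta^4(N_j\cdot\eta)\sum_{|S|=k-1-d}\ \prod_{s\in S}\delta^4(\theta_s).
\end{equation}
Summing over $k$ produces the product $\prod_s(1+\delta^4(\theta_s))=\prod_se_1(\theta_s)$. Thus $\cA'=\sum_k\cA'_{n,k}$ is the sum in (\ref{main}) at $v=e_1$, and is $Spin(7)$ invariant.

It remains to show that $c_{n,k}$ does not depend on $k$. Let $Z$ be the part of $\cA'$ of rank $n-4$. It comes only from the unique solution with $d=1$, since all others have $r<n-4$. It lies in one irreducible representation, and spans the line of $Spin(7)$ invariants there. Its helicity components $Z_k$, $2\le k\le n-2$, are all nonzero. Indeed, their squared norms are proportional to the Fourier coefficients of the zonal harmonic on $S^7$,
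\begin{equation}
C^{(3)}_\ell(\cos\varphi)=\sum_{j=0}^\ell\binom{j+2}2\binom{\ell-j+2}2e^{i(\ell-2j)\varphi},\qquad \ell=n-4,
\end{equation}
which are all positive. The rank $n-4$ part of the physical amplitude is $\sum_kc_{n,k}Z_k$. It lies in the same representation and is also $Spin(7)$ invariant, so it is a multiple of $Z$. All the $c_{n,k}$ are therefore equal, which proves (\ref{main}). The same argument shows that the relative weights of the sectors in the invariant conjectured in \cite{LM} are unique.

The term with $d=1$ is completely explicit. One may take $\sigma_a=\lambda_a^2/\lambda_a^1$, and the $z_s$ are the $n-4$ zeros of $\sum_a(\lambda_a^1)^2/(z-\sigma_a)$. Only this term has an MHV component, so
\begin{equation}
\cA_n(1\cdots n;v)=\frac{\delta^8(Q)}{\br{12}\cdots\br{n1}}\prod_{s=1}^{n-4}v(\theta_s)+(\text{terms with }d\ge2).
\end{equation}
For $n=4,5$ there are no other terms. For $n=5$ one can use $\theta=(\br{23}\eta_1+\br{31}\eta_2+\br{12}\eta_3)/\br{45}$, and $v=e_1$ gives the known sum of the MHV and anti-MHV amplitudes. For $n=6$ there are two further terms, both $Spin(8)$ invariant. For any $n$, the operator $\cD$ sends each $\delta^4(\theta_s)$ to $3$ and annihilates the NMHV terms with $d=2$, in agreement with (\ref{nmhv}).

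Formula (\ref{main}) also shows that no factor can be removed from (\ref{cas}) for $\cN=8$. The function $(v\cdot x)^r$ contains all harmonics of rank $r,r-2,\ldots$, and so does the tensor $v^{\otimes r}$. Hence the term with $d=1$ contains every allowed rank. If one rank vanished identically for some ordering, it would vanish for all orderings by relabeling. This contradicts the linear independence of the vectors $\PT_\sigma(\gamma)$.

\section{From SYM to SCS amplitudes}\label{s5}

The terms of (\ref{main}) with $r=0$ do not depend on $v$, and they involve exactly the solutions appearing in (\ref{abjm}). We now isolate them. Let $n=2k$ and $X=\{3,5,\ldots,n-1\}$, and define
\begin{equation}
B_{ab}=\frac{\br{ab}}{\sigma_{ab}}\quad(a\ne b),\qquad B_{aa}=-\sum_{b\ne a}B_{ab}\frac{\br{b1}}{\br{a1}},
\end{equation}
\begin{equation}\label{chi}
\chi=\det(B_{ab})_{a,b\in X}\;\frac{\prod_{a\in X,\,b\in O}\sigma_{ab}}{V(\sigma_X)\,V(\sigma_O)} .
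\end{equation}
Momentum conservation makes $\chi$ M\"obius invariant. Matrices of this type, and their relation to resultants, are known from gravity amplitudes \cite{Cach}. Let $M_\gamma$ be the coefficients (\ref{bcj}) of $F=\chi\,\PT(1\cdots n)$. They are rational in the spinors, do not involve $\eta$, and have poles only where a Mandelstam invariant vanishes. We will show that
\begin{equation}\label{In}
\mathcal I_n=\sum_\gamma M_\gamma\,\cA_n(\gamma;e_1)
\end{equation}
is $Spin(8)$ invariant. We will also show that the coefficient of $\prod_{a\in E}\eta_a^4$ in $\mathcal I_n$ is the ABJM formula (\ref{abjm}), up to a factor depending only on $n$.

On any solution, (\ref{se}) and (\ref{bez}) give
\begin{equation}\label{Bb}
B_{ab}=u_au_b\,b(\sigma_a,\sigma_b)
\end{equation}
for $a\neq b$. For the diagonal entries, contract the right side of (\ref{Bb}) with $\br{b1}$ and sum over all $b$. The result is
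\begin{equation}
u_a\sum_b\frac{f(\sigma_b)\,b(\sigma_a,\sigma_b)\,\br{\rho(\sigma_b)\lambda_1}}{P'(\sigma_b)}=0,
\end{equation}
because the numerator has degree at most $n-3$ in $\sigma_b$. This is the relation that defines $B_{aa}$, so (\ref{Bb}) holds on the diagonal too.

It follows that $B$ has rank at most $d$. If $r>0$ then $d<k-1=|X|$, and $\chi$ vanishes. If $r=0$ then $d=|X|$, and
\begin{equation}
\det(B_{ab})_{a,b\in X}=\frac{R(\rho)\,V(\sigma_X)^2}{\prod_{a\in X}P'(\sigma_a)}=\pm\frac{R(\rho)}{\prod_{a\in X}\sigma_{a1}\prod_{a\in X,\,b\in O}\sigma_{ab}} .
\end{equation}
Here and below the signs depend only on $n$. Since $V(\sigma)=\pm V(\sigma_E)V(\sigma_O)W$, we obtain
\begin{equation}
\chi=\pm\frac{R(\rho)}{V(\sigma_E)V(\sigma_O)}=\pm\frac{R(\rho)\,W}{V(\sigma)} .
\end{equation}
For $r=0$ the weight (\ref{w}) is $V(\sigma)J/R(\rho)$. Inserting (\ref{main}) into (\ref{In}) and using (\ref{bcj}) therefore gives
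\begin{equation}\label{final}
\mathcal I_n=\pm c_n\sum_{r=0}J\,W\,\PT(1\cdots n)\prod_{j=0}^{k-1}\delta^4(N_j\cdot\eta).
\end{equation}
Each term is annihilated by the supercharges and by all of (\ref{gen}). In particular $\mathcal I_n$ has the $SU(2|2)\otimes SU(2|2)$ symmetry of \cite{AY2}. The right side is the $\cN=8$ SCS expression proposed in \cite{CHY3}. Taking the coefficient of $\prod_{a\in E}\eta_a^4$ replaces $\prod_j\delta^4(N_j\cdot\eta)$ by $\pm\Delta_E\prod_j\delta^3(N_j\cdot\eta)$. Since $W\Delta_E=\pm1/\Delta_E$, the result is (\ref{abjm}), as claimed.

As a check, at four points $\chi=\br{12}\br{23}/\br{31}$ and
\begin{equation}
\mathcal I_4=\frac{\delta^8(Q)}{\br{31}\br{34}\br{41}} .
\end{equation}
The coefficient of $\eta_1^4\eta_3^4$ is $\pm\delta^6(Q)/(\br{34}\br{41})$, which is the known ABJM amplitude \cite{ABM,BLM}.

\appendix
\section{The RSVW formula in three dimensions}\label{app}

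In this appendix we derive (\ref{sector}). The relative signs of terms with different $d$ and $S$ matter, so we keep track of them. The symbol $\doteq$ denotes equality up to a nonzero number depending only on $n$ and $k$.

The RSVW formula \cite{RSVW}, which was shown to obey the on-shell recursion relations in \cite{Sk}, is
\begin{equation}
\begin{split}
\delta^4\Big(\sum_ap_a\Big)\cA_{n,k}\doteq\int\frac{d^n\sigma\,d^{2k}\mu}{{\rm vol}\,GL(2)}\,\PT&\prod_a\frac{dt_a}{t_a}\,\delta^2(\lambda_a-t_a\mu(\sigma_a))\\
&\times\prod_{j=0}^{k-1}\delta^2(C_j\cdot\tilde\lambda)\,\delta^4(C_j\cdot\eta).
\end{split}
\end{equation}
Here $\mu(z)$ is a spinor polynomial of degree $k-1$, and $(C_j)_a=t_a\sigma_a^j$. The orthogonal complement of the $C_j$ is spanned by the vectors $\sigma_a^j/(t_aP'(\sigma_a))$ with $j<n-k$. The ratio of a maximal minor of these vectors to the complementary minor of $C$ is $\pm1/(V(\sigma)\prod_at_a)$. We may therefore trade the delta functions of $\tilde\lambda$ for an integral over a second polynomial $\tilde\mu$, of degree $n-k-1$. This gives
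\begin{equation}\label{rsv}
\cA_{n,k}\doteq\sum\PT\;\frac{\prod_j\delta^4(C_j\cdot\eta)}{V(\sigma)^2\prod_at_a^2}\;\frac{\omega}{\Omega_4},\qquad
\omega=\frac{d^n\sigma\prod_jd^2\mu_j\prod_jd^2\tilde\mu_j}{{\rm vol}(SL(2)\times GL(1))},
\end{equation}
where $\Omega_4=\delta^4(\sum_a p_a)\prod_ad^4p_a\,\delta(p_a^2)$. The sum is over the solutions of $p_a=\mu(\sigma_a)\tilde\mu(\sigma_a)/P'(\sigma_a)$.

\subsection*{Solutions}

Let $m(z)=\br{\mu(z)\tilde\mu(z)}=\sum_{j=0}^{n-2}m_jz^j$. The fourth components of the momenta are $\pi_a=m(\sigma_a)/P'(\sigma_a)$. They all vanish exactly when $m\equiv0$. As noted in \cite{CHY3}, one then has
\begin{equation}
\mu=g\rho,\qquad\tilde\mu=\tilde g\rho,\qquad g=\prod_{s\in S}(z-z_s),\qquad \tilde g=f/g,\qquad t_a=\frac{u_a}{g(\sigma_a)},
\end{equation}
for a solution of (\ref{se}) and a subset $S$ of size $p=k-1-d$.

No solution is lost as the momenta approach generic three dimensional values. The punctures stay distinct \cite{DG}, so $\mu\tilde\mu=P(z)\sum_ap_a/(z-\sigma_a)$ has a finite nonzero limit along a subsequence. After using $GL(1)$, so do $\mu$ and $\tilde\mu$. We find below that each limiting solution is nondegenerate, so it is the limit of exactly one nearby solution. Hence (\ref{rsv}) can be evaluated term by term at $\pi_a=0$.

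\subsection*{The Jacobian}

At $\pi_a=0$, a Vandermonde determinant gives
\begin{equation}\label{om4}
\Omega_4\doteq\Omega_3\wedge d\pi_1\cdots d\pi_{n-1},\qquad d\pi_1\cdots d\pi_{n-1}\doteq\frac{dm_0\cdots dm_{n-2}}{V(\sigma)} .
\end{equation}
We must therefore extract the factor $dm_0\cdots dm_{n-2}$ from $\omega$.

Consider a spinor polynomial of degree $e$ with $\mu^1=c\prod_i(z-\xi_i)$ and distinct $\xi_i$. Let $y_i=\mu^2(\xi_i)$, and let $c'$ be the leading coefficient of $\mu^2$. Passing from coefficients to the leading coefficient and the values at the $\xi_i$ has determinant $\pm V(\xi)$ for each component. The variation of $\mu^1$ at $\xi_i$ is $-(\mu^1)'(\xi_i)\,d\xi_i$, and $\prod_i(\mu^1)'(\xi_i)=(-1)^{e(e-1)/2}c^eV(\xi)^2$. So
\begin{equation}\label{dar}
\prod_jd^2\mu_j=(-1)^{e(e+1)/2}\,c^e\,dc\wedge dc'\wedge\prod_id\xi_i\wedge dy_i .
\end{equation}

After a generic Lorentz transformation, $\rho^1$ has $d$ simple zeros $x_i$, none equal to a $z_s$. Put $Y_i=\rho^2(x_i)$ and $a_i=(\rho^1)'(x_i)$. From $b(x_i,x_j)=\delta_{ij}a_iY_i$ we get $R(\rho)=(-1)^{d(d-1)/2}c^d\prod_iY_i$. Then (\ref{dar}) for $\rho$ reads
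\begin{equation}\label{rho}
\frac{\prod_jd^2\rho_j}{R(\rho)}=(-1)^d\,dc\wedge dc'\wedge\prod_i\frac{dx_i\wedge dY_i}{Y_i}.
\end{equation}

Now apply (\ref{dar}) to $\mu$ and $\tilde\mu$, and fix $GL(1)$ by $\tilde c=c$, with Faddeev-Popov factor proportional to $c$. Since $m_{n-2}=c(\tilde c'-c')$,
\begin{equation}\label{pairs}
\omega\doteq\frac{d^n\sigma}{{\rm vol}\,SL(2)}\wedge c^{n-2}\,dc\wedge dc'\wedge dm_{n-2}\wedge\prod d\xi\wedge dy\,\prod d\tilde\xi\wedge d\tilde y .
\end{equation}
The zeros $\xi$ are the $x_i$ and the $z_s$ with $s\in S$. The zeros $\tilde\xi$ are the $x_i$ and the $z_s$ with $s\notin S$. Write $\dot m(z)=\sum_jz^jdm_j$, and let $\dot m'$ be its $z$ derivative. Varying $m=\mu^1\tilde\mu^2-\mu^2\tilde\mu^1$ at a point where $m\equiv0$ gives
\begin{equation}
\begin{aligned}
\dot m(z_s)&=-\tilde g(z_s)\rho^1(z_s)\,dy\qquad(s\in S),\\
\dot m(z_s)&=g(z_s)\rho^1(z_s)\,d\tilde y\qquad(s\notin S),\\
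\dot m(x_i)&=f(x_i)\,a_iY_i\,(d\tilde\xi-d\xi),\\
\dot m'(x_i)&=a_i\big(g(x_i)\,d\tilde y-\tilde g(x_i)\,dy\big)+\cdots .
\end{aligned}
\end{equation}
In each line the coordinates are those belonging to the zero in question. The omitted terms involve only $dc$ and the differentials of the zeros, and they drop out of (\ref{pairs}). Using also $y=g(x_i)Y_i$, the four coordinates at $x_i$ contribute
\begin{equation}
d\xi\wedge dy\wedge d\tilde\xi\wedge d\tilde y\ \to\ \frac{dx_i\wedge dY_i\wedge\dot m(x_i)\wedge\dot m'(x_i)}{f(x_i)\,Y_i\,a_i^2}.
\end{equation}

Let $D_S=\prod_{s\in S,\,t\notin S}(z_s-z_t)$ and $T=\prod_{s,i}(z_s-x_i)$. The denominators are
\begin{equation}
\begin{gathered}
\prod_{s\in S}\big(-\tilde g(z_s)\big)\prod_{s\notin S}g(z_s)=(-1)^{p+p(r-p)}D_S^2,\\
\prod_s\rho^1(z_s)\prod_if(x_i)\,a_i^2=(-1)^{rd}c^{n-2}\,T^2\,V(x)^4 .
\end{gathered}
\end{equation}
Moving the $dz_s$ to the left of the $\dot m(z_s)$ costs a sign $(-1)^{r(r-1)/2}$. The remaining forms give a confluent Vandermonde determinant,
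\begin{equation}
\prod_s\dot m(z_s)\wedge\prod_i\dot m(x_i)\wedge\dot m'(x_i)\wedge dm_{n-2}=V(z)\,T^2\,V(x)^4\,dm_0\cdots dm_{n-2}.
\end{equation}
The factors of $c$, $T$ and $V(x)$ cancel. Including the sign in (\ref{rho}), the exponent of $-1$ is
\begin{equation}
\big[p+p(r-p)+rd\big]+\big[\tfrac12r(r-1)+d\big]\equiv n(k-1)+\tfrac12(n-2)(n-3)\pmod 2,
\end{equation}
where we used $p+d=k-1$ and $r=n-2-2d$. It depends on neither $d$ nor $S$. Together with (\ref{om4}) and (\ref{J}), this gives
\begin{equation}\label{jac}
\frac\omega{\Omega_4}\doteq\frac{V(\sigma)\,V(z)\,J}{R(\rho)\,D_S^2}.
\end{equation}
The right side is finite and nonzero, which is the nondegeneracy used above.

\subsection*{The fermionic factor}

The $C_j$ span the vectors $u_aF(\sigma_a)/g(\sigma_a)$ with $\deg F\le d+p$. Replace the monomials by the basis consisting of $z^jg$ for $j\le d$ and $g/(z-z_s)$ for $s\in S$. This change has determinant $\pm V(z_S)$, where $z_S=(z_s)_{s\in S}$. Hence
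\begin{equation}
\prod_{j=0}^{k-1}\delta^4(C_j\cdot\eta)=\frac1{V(z_S)^4}\prod_{j=0}^d\delta^4(N_j\cdot\eta)\prod_{s\in S}\frac{f'(z_s)^2}{P(z_s)^2}\,\delta^4(\theta_s).
\end{equation}
Moreover, $t_a^2=f(\sigma_a)/(P'(\sigma_a)g(\sigma_a)^2)$ implies
\begin{equation}
\frac1{V(\sigma)^2\prod_at_a^2}\doteq\frac{\prod_{s\in S}P(z_s)^2}{\prod_af(\sigma_a)} .
\end{equation}
Finally, $\prod_{s\in S}f'(z_s)^2=V(z_S)^4D_S^2$. In the product of these factors with (\ref{jac}), all dependence on $S$ cancels except for $\prod_{s\in S}\delta^4(\theta_s)$. The remaining weight is (\ref{w}), and (\ref{rsv}) becomes (\ref{sector}).

\end{document}
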